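\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\bb}{\mathbf}
\DeclareMathOperator{\osc}{osc}

\title{Secluded Partitions at Every Tolerance, and Beyond Hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partition of $\R^d$ is $(k,\eps)$-secluded if no closed $\ell_\infty$ ball of radius $\eps$ meets more than $k$ of its members. Vander Woude, Dixon, Pavan, Radcliffe and Vinodchandran constructed a unit hypercube partition with the least possible degree $k=d+1$ and with tolerance $\eps=\frac1{2d}$. We improve their theorem in two directions.

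First, we construct a partition into sets of diameter at most $1$ with degree $d+1$ and tolerance $\frac{3}{5d+18}$. For $d\ge19$ this is more than any unit hypercube partition of that degree can achieve.

Second, we solve their secluded hypercube partition problem up to an absolute constant over its whole range. For $d+1\le k\le 2^d$, the best tolerance of a unit hypercube partition of degree $k$ is $\Theta(\ln(2k/d)/d)$, and it is asymptotic to $\frac12((k/d)^{1/d}-1)$ as $k/d\to\infty$. For lattice partitions we find the least degree exactly. Whether arbitrary partitions of degree $d+1$ must have tolerance $O(1/d)$ remains open.
\end{abstract}

\section{Introduction}

A deterministic rounding scheme replaces each point of $\R^d$ by a nearby representative. When the input is a noisy estimate, one wants all plausible estimates to be rounded to a short list of values. The fibers of the rounding map partition $\R^d$, so this is a question about partitions. It was formulated in \cite{GoR} as follows. All distances in this paper are measured in the $\ell_\infty$ norm.

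\begin{definition}[Secluded Partition]
A partition of $\R^d$ is \emph{$(k,\eps)$-secluded} if each closed ball of radius $\eps$ meets at most $k$ members. The parameter $k$ is its \emph{degree} and $\eps$ is its \emph{tolerance}. A \emph{unit hypercube partition} is a partition into translates of $[0,1)^d$. It is a \emph{lattice} partition if the translation vectors form a lattice.
\end{definition}

The secluded hypercube partition problem asks for which $(k,\eps)$ a unit hypercube partition exists. The Hypercube Partition Theorem of \cite{GoR} provides one for $(d+1,\frac1{2d})$. The same paper shows that $k\ge d+1$ whenever the members have bounded diameter. Its authors ask whether a larger tolerance is possible at this degree, conjecture that the tolerance is $O(1/d)$ for members of diameter at most $1$, and ask for the best degree at larger tolerances.

The following has been proved since.
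\begin{itemize}
\item If all members have outer measure at most $1$, and in particular if they have diameter at most $1$, then
\begin{equation}\label{eq:volume}
k\ge(1+2\eps)^d
\end{equation}
by \cite{Near}. That paper also gives unit hypercube partitions with $k=(f+1)^{\lceil d/f\rceil}$ and $\eps=\frac1{2f}$ for $f\in\N$. For polynomial $k$ these two results leave a gap of order $\log d$ in the tolerance.
\item Among unit hypercube partitions of degree $d+1$, the tolerance $\frac1{2d}$ is best possible \cite{Thesis}.
\item Ghentiyala, Kamath, Kumar and Manurangsi \cite{GKKM} prove by a random construction that degree $O(d\log d\cdot e^{2\eps d})$ is attainable with members of diameter at most $1$. One partition serves all tolerances $\frac1{2d}\le\eps\le\frac12$. Czumaj et al.\ \cite{CFJ} earlier proved a bound of the same type in the Euclidean norm.
\end{itemize}

\subsection{Our Contributions}

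\paragraph{A larger tolerance at the least degree.} We give an explicit partition with degree $d+1$, diameter at most $1$, and tolerance $\frac3{5d+18}$. To our knowledge it is the first to exceed $\frac1{2d}$, and it does so by a factor tending to $\frac65$.

\paragraph{Hypercube partitions at every tolerance.} For each $\eps$ we construct a lattice unit hypercube partition of degree less than $(1+\frac1{2\eps})(1+2\eps)^d$. For fixed $\eps$ this matches \eqref{eq:volume} up to a constant factor, so the least degree among \emph{all} partitions of diameter at most $1$ is $\Theta_\eps((1+2\eps)^d)$. At any single tolerance in $[\frac1{2d},\frac12]$ it improves the bound of \cite{GKKM} by a factor $\Omega(\eps d\log d)$. No lattice unit hypercube partition has smaller degree than ours.

\paragraph{A matching bound for all hypercube partitions.} We prove an inequality for unit hypercube partitions whose two extreme cases are $k\ge d+1$ and \eqref{eq:volume}. Its intermediate cases determine the optimal tolerance for every degree up to a constant factor. For example, the optimal tolerance is $(1+o(1))\frac{\ln d}{2d}$ at degree $d^2$, and $(1+o(1))\frac{\ln\ln d}{2d}$ at degree $\lceil d\ln d\rceil$.

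\medskip
We neither prove nor refute the $O(1/d)$ conjecture for members of arbitrary shape.

\section{Main Results and Proof Outlines}\label{sec:results}

Throughout, $\delta=2\eps$ is the side length of a ball of radius $\eps$.

\begin{theorem}[Zigzag Partition Theorem]\label{thm:zigzag}
For every $d\in\N$ there is a $(d+1,\frac3{5d+18})$-secluded partition of $\R^d$ whose members have diameter at most $1$.
\end{theorem}

\begin{proof}[Proof Outline]
Scale so that the balls have side $1$. Cutting space one coordinate at a time, with staggered cuts, gives a partition of degree $d+1$ into boxes with sides $1,2,\dots,d$. Only the last few sides are long. We pair each of the last $\lfloor d/6\rfloor$ coordinates with one of the first, where there is room to spare, and cut the late coordinate more often. A ball may then meet two late cuts. We bend the cuts so that this happens only when the ball misses the cuts of the paired early coordinate. The total number of cuts met is still at most $d$.
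\end{proof}

Define
\[
K_0=1,\qquad K_j=\lceil(1+\delta)K_{j-1}\rceil,\qquad K(d,\eps)=K_d .
\]
Since $K_j<(1+\delta)K_{j-1}+1$, we have
\begin{equation}\label{eq:K}
K(d,\eps)\le\sum_{i=0}^d(1+\delta)^i<\frac{(1+\delta)^{d+1}}{\delta}.
\end{equation}

\begin{theorem}[Lattice Partition Theorem]\label{thm:lattice}
For every $d\in\N$ and $\eps>0$, a $(k,\eps)$-secluded lattice unit hypercube partition of $\R^d$ exists if and only if $k\ge K(d,\eps)$.
\end{theorem}

For $\eps=\frac1{2d}$ we get $K_j=j+1$ for $j\le d$, which recovers the Hypercube Partition Theorem. For $\eps=\frac12$ we get $K_d=2^d$, the degree of the standard grid.

\subsection{Lower Bound on Degree ($k$)}

\begin{theorem}[Degree Bound for Hypercube Partitions]\label{thm:degree}
Let $0<\beta\le\delta\le1$. Every $(k,\delta/2)$-secluded unit hypercube partition of $\R^d$ satisfies
\begin{equation}\label{eq:main}
k\ \ge\ 1+\Bigl(1+\frac1\beta-\frac1\delta\Bigr)\bigl((1+\beta)^d-1\bigr).
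\end{equation}
In particular, if $2/d\le\delta\le1$, then
\begin{equation}\label{eq:clean}
k\ \ge\ \frac18\Bigl(1+\frac1{d\delta^2}\Bigr)(1+\delta)^d .
\end{equation}
\end{theorem}

Letting $\beta\to0$ in \eqref{eq:main} gives $k\ge d+1$, and taking $\beta=\delta$ gives \eqref{eq:volume}.

\begin{proof}[Proof Outline]
We place a random ball near one fixed member, biased in every coordinate toward a facet of that member. By Keller's lemma, every other member is offset from the fixed one by a nonzero integer in some coordinate. In that coordinate the bias raises its chance of being hit.
\end{proof}

\subsection{Upper Bound on Tolerance ($\eps$)}

Let $\eps_\square(d,k)$ be the supremum of the $\eps$ for which $\R^d$ has a $(k,\eps)$-secluded unit hypercube partition.

\begin{theorem}[Optimal Tolerance for Hypercube Partitions]\label{thm:tolerance}
Let $d+1\le k\le2^d$ and $\kappa=\ln(k/d)$. Then
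\[
\max\{\ln2,\ \kappa-2\}\ \le\ d\ln\bigl(1+2\eps_\square(d,k)\bigr)\ \le\ \kappa+2\ln(2\kappa+8)+3 .
\]
Consequently $\eps_\square(d,k)=\Theta(\ln(2k/d)/d)$ with absolute constants, and
\[
\eps_\square(d,k)=\bigl(\tfrac12+o(1)\bigr)\bigl((k/d)^{1/d}-1\bigr)\qquad\text{as }k/d\to\infty .
\]
\end{theorem}

The next statement is not new. We include a short proof because it shows that Theorem~\ref{thm:zigzag} cannot hold with unit hypercubes when $d\ge19$.

\begin{proposition}[Vander Woude \cite{Thesis}]\label{prop:thesis}
A $(d+1,\eps)$-secluded unit hypercube partition of $\R^d$ has $\eps\le\frac1{2d}$.
\end{proposition}

\section{Related Work in Mathematics}

\paragraph{Cube tilings.}
We use Haj\'os's solution of Minkowski's conjecture \cite{Hajos} in this form: if the translates of $[0,1)^d$ by a lattice partition $\R^d$, then the lattice contains a standard basis vector. It is needed only for the ``only if'' half of Theorem~\ref{thm:lattice}. Keller's lemma, and the device of sliding all cubes in one residue class, go back to \cite{Keller}. Dutour, Itoh and Poyarkov \cite{DIP} study moments of the number of cubes in a test box.

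\paragraph{Staggered colorings.}
Cutting the color classes of a partition at staggered heights, at the cost of one new color per dimension, is a known technique. It appears in the work of Esperet and Wood on strong products \cite{EW}, and the reclusive partitions of \cite{GoR} are also built from shifted layers. Lemma~\ref{lem:chain} extends the technique to several new colors per step and to curved cuts, and it bounds the degree separately from the number of colors. Iterated ceilings like $K(d,\eps)$ arise as lower bounds in the related problem of covering a torus by cubes \cite{MT}.

\section{Organization}

Section~\ref{sec:notation} fixes notation and Section~\ref{sec:basic} collects facts about hypercube partitions. Section~\ref{sec:chain} contains both constructions. Sections~\ref{sec:degree} and~\ref{sec:tolerance} prove the bounds on degree and tolerance. Section~\ref{sec:app} applies the results to rounding, and Section~\ref{sec:future} states what remains open.

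\section{Notation}\label{sec:notation}

We write $[d]=\{1,\dots,d\}$, and $e_1,\dots,e_d$ for the standard basis. A \emph{$\delta$-window} is a translate of $[0,\delta]^d$, that is, a closed ball of radius $\delta/2$. For an integer-valued function $F$ bounded on $W$, put $\osc_WF=\max_WF-\min_WF$. The \emph{corner} of $v+[0,1)^d$ is $v$. The class of $s\in\R$ modulo $1$ is $\bar s=s+\Z$.

\section{Basic Partition Results}\label{sec:basic}

The results of this section are standard. Let $T$ be the set of corners of a unit hypercube partition; it is countable. The members meeting a line parallel to $e_j$ cut it into half-open unit intervals. This gives the following fact.
\begin{quote}
\textbf{Line property.} The $j$th corner coordinates of the members meeting a line parallel to $e_j$ run once through a single class modulo $1$.
\end{quote}

\begin{lemma}[Selection Lemma]\label{lem:select}
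For each $j\in[d]$ and each class $t\in\R/\Z$, choose a number $\phi_j(t)\in t$. Then exactly one $v\in T$ satisfies $v_j=\phi_j(\bar v_j)$ for all $j$.
\end{lemma}

\begin{proof}
Slide each member along $e_j$ by an integer that depends only on $\bar v_j$. By the line property, this permutes the intervals on every line parallel to $e_j$. So the result is again a partition, and no class has changed.

Let $\rho(t)$ be the element of $t$ in $(-1,0]$. Slide in each direction $j$ in turn, by $\rho(\bar v_j)-\phi_j(\bar v_j)$. The member that began at $v$ now contains the origin exactly when $v_j=\phi_j(\bar v_j)$ for all $j$. Exactly one member contains the origin.
\end{proof}

\begin{corollary}\label{cor:keller}
\begin{enumerate}
\item[(a)] (Keller's lemma.) If $v,v'\in T$ are distinct, then $v_j-v_j'\in\Z\setminus\{0\}$ for some $j$.
\item[(b)] If $g\colon\R\to[0,\infty)$ satisfies $\sum_{i\in\Z}g(s+i)=a>0$ for every $s$, then $\sum_{v\in T}\prod_{j=1}^dg(v_j)=a^d$.
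\end{enumerate}
\end{corollary}

\begin{proof}
If (a) failed, the $\phi_j$ could be chosen to select both $v$ and $v'$. For (b), choose $\phi_j(t)$ independently for each $j$ and each of the countably many classes that occur, with $\Pr[\phi_j(t)=s]=g(s)/a$ for $s\in t$. A given $v$ is selected with probability $a^{-d}\prod_jg(v_j)$. These probabilities sum to $1$ by Lemma~\ref{lem:select}.
\end{proof}

\section{Chained Partitions}\label{sec:chain}

\subsection{Construction}

Fix a window size. Let $F_1,\dots,F_d\colon\R^d\to\Z$ and $w_1,\dots,w_d\in\N$ satisfy $\osc_WF_j\le w_j$ for every window $W$. Put $N_0=1$ and $N_j=N_{j-1}+w_j$. Put $z_0(x)=0$, and define $z_j(x)$ to be the unique integer with
\begin{equation}\label{eq:z}
F_j(x)-N_{j-1}<z_j(x)\le F_j(x),\qquad z_j(x)\equiv z_{j-1}(x)\pmod{N_{j-1}} .
\end{equation}
The \emph{chained partition} consists of the nonempty fibers of $(z_1,\dots,z_d)$. By \eqref{eq:z}, these are the nonempty sets
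\begin{equation}\label{eq:member}
\{x:\ c_j\le F_j(x)<c_j+N_{j-1}\text{ for all }j\in[d]\},
\end{equation}
where $c_0=0$ and the integers $c_j$ satisfy $c_j\equiv c_{j-1}\pmod{N_{j-1}}$.

\begin{lemma}[Chain Lemma]\label{lem:chain}
Every window $W$ meets at most $1+\sum_{j=1}^d\osc_WF_j$ members of the chained partition.
\end{lemma}

\begin{proof}
We first show that if $x,y\in W$ and $z_j(x)\equiv z_j(y)\pmod{N_j}$, then $z_i(x)=z_i(y)$ for all $i\le j$. This is trivial for $j=0$. For $j\ge1$, \eqref{eq:z} gives
\[
|z_j(x)-z_j(y)|\le w_j+N_{j-1}-1<N_j ,
\]
so $z_j(x)=z_j(y)$. Hence $z_{j-1}(x)\equiv z_{j-1}(y)\pmod{N_{j-1}}$, and induction applies.

Let $m_j$ be the number of values of $z_j$ on $W$. By the previous paragraph, $W$ meets exactly $m_d$ members. Put $a=\min_WF_j$. The values of $z_j$ on $W$ lie in $(a-N_{j-1},\,a+\osc_WF_j]$. Those that are at most $a$ are pairwise incongruent modulo $N_{j-1}$, and each is congruent to a value of $z_{j-1}$ on $W$. So there are at most $m_{j-1}$ of them. At most $\osc_WF_j$ values exceed $a$. Thus $m_j\le m_{j-1}+\osc_WF_j$, and $m_0=1$.
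\end{proof}

\subsection{Lattice Hypercube Partitions}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}, existence]
Use $\delta$-windows, with $F_j(x)=\lfloor K_{j-1}x_j\rfloor$ and $w_j=\lceil\delta K_{j-1}\rceil$. Then $\osc_WF_j\le w_j$ and $N_j=K_j$. The set \eqref{eq:member} is the unit hypercube with corner $(c_j/K_{j-1})_{j\in[d]}$. The conditions on the $c_j$ are homogeneous congruences, so these corners form a lattice. By Lemma~\ref{lem:chain}, the degree is at most $1+\sum_jw_j=K_d$.
\end{proof}

\subsection{Zigzag Partitions}

In Lemma~\ref{lem:chain}, the side lengths depend on the worst-case bounds $w_j$, but the degree depends only on the sum of the oscillations within one window. The next lemma gives pairs of functions that exploit this difference.

\begin{lemma}[Zigzag Lemma]\label{lem:zigzag}
Let $r\in\{1,2\}$, $\sigma=2r+3$ and $\lambda=\frac{3r+1}{2r+1}$. There are functions $A,B\colon\R^2\to\Z$ with the following properties.
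\begin{enumerate}
\item[(a)] On every $1$-window $W$ we have $\osc_WA\le1$ and $\osc_WA+\osc_WB\le2$.
\item[(b)] For every $N\in\N$ and all points $(s,t),(s',t')$,
\begin{align*}
|A(s,t)-A(s',t')|<N&\ \Longrightarrow\ |s-s'|<\sigma N+r+2,\\
|B(s,t)-B(s',t')|<N&\ \Longrightarrow\ |t-t'|<N/\lambda+3 .
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $H=2r+1$. For integers $0\le s\le\sigma$ and $0\le t\le H$, the entries of the tables below are the values of $B$. The function $A$ equals $1$ at the bold entries and $0$ at the others.
\[
\begin{array}{c|cccccc}
\multicolumn{7}{c}{r=1}\\[2pt]
t\backslash s&0&1&2&3&4&5\\\hline
3&4&4&4&4&\bb4&\bb4\\
2&2&2&2&3&\bb3&\bb2\\
1&1&\bb1&\bb2&\bb2&\bb2&\bb1\\
0&0&\bb0&\bb0&\bb0&\bb0&\bb0
\end{array}
\qquad\qquad
\begin{array}{c|cccccccc}
\multicolumn{9}{c}{r=2}\\[2pt]
t\backslash s&0&1&2&3&4&5&6&7\\\hline
5&7&7&7&7&7&\bb7&\bb7&\bb7\\
4&5&5&5&5&6&\bb6&\bb5&\bb5\\
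3&3&3&3&4&5&\bb5&\bb4&\bb3\\
2&2&\bb2&\bb3&\bb4&\bb4&\bb4&\bb3&\bb2\\
1&1&\bb1&\bb2&\bb2&\bb2&\bb2&\bb2&\bb1\\
0&0&\bb0&\bb0&\bb0&\bb0&\bb0&\bb0&\bb0
\end{array}
\]
Thus $A=1$ exactly when $t\le r$ and $s\ge1$, or $t>r$ and $s\ge r+3$. Extend the functions to $\Z^2$ by
\begin{align*}
A(s+\sigma,t)&=A(s,t)+1,& A(s,-t)&=A(s,t),& A(s,t+2H)&=A(s,t),\\
B(s+\sigma,t)&=B(s,t),& B(s,-t)&=-B(s,t),& B(s,t+2H)&=B(s,t)+2\lambda H .
\end{align*}
These rules are consistent. Indeed, the first and last columns of each table have the same values of $B$, and values of $A$ that differ by $1$. Also $B(\cdot,0)=0$ and $B(\cdot,H)=\lambda H$. Finally, extend the functions to $\R^2$ by taking the floor of both arguments.

(a) The floors of the points of a $1$-window form a $2\times2$ block of $\Z^2$. The extension rules preserve oscillations, so it suffices to check the blocks inside the tables. On each of them $\osc A\le1$ and $\osc B\le2$. The blocks on which $A$ is not constant have lower left corners
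\[
(0,0),\dots,(0,r),\quad(1,r),\dots,(r+2,r),\quad(r+2,r+1),\dots,(r+2,2r).
\]
On these blocks $B$ takes only values $b$ and $b+1$, where $b$ is successively $0,1,1,2,2,3$ for $r=1$, and $0,1,2,2,3,4,4,5,6$ for $r=2$. This proves (a).

(b) In the tables, and hence on all of $\Z^2$,
\[
-(r+2)\le\sigma A(s,t)-s\le\sigma-1,\qquad |B(s,t)-\lambda t|\le\tfrac65 .
\]
For integer points, the first hypothesis of (b) therefore gives
\[
|s-s'|\le\sigma(N-1)+\sigma+r+1=\sigma N+r+1 .
\]
The second gives $|t-t'|\le(N-1+\frac{12}5)/\lambda\le N/\lambda+2$. Passing from floors to real points adds less than $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zigzag}]
Use $1$-windows and let $p=\lfloor d/6\rfloor$. For $1\le i\le p$, put $i'=d+1-i$. Take $A,B$ from Lemma~\ref{lem:zigzag}, with $r=2$ if $i\le p/2$ and $r=1$ otherwise, and set
\[
F_i(x)=A(x_i,x_{i'}),\qquad F_{i'}(x)=B(x_i,x_{i'}),\qquad w_i=1,\qquad w_{i'}=2 .
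\]
For $p<j\le d-p$, set $F_j(x)=\lfloor x_j\rfloor$ and $w_j=1$.

On any window, each pair contributes at most $2$ to $\sum_j\osc F_j$, and each unpaired coordinate contributes at most $1$. The sum is therefore at most $d$. By Lemma~\ref{lem:chain}, every $1$-window meets at most $d+1$ members.

It remains to bound the diameters. We have
\[
N_{j-1}=j\quad(j\le d-p),\qquad N_{i'-1}=d+p+1-2i\quad(1\le i\le p).
\]
Let $x,y$ lie in one member, so that $|F_j(x)-F_j(y)|<N_{j-1}$ for every $j$ by \eqref{eq:member}. Put $n=\frac56d+3$. We check that $|x_j-y_j|<n$ in every coordinate, using Lemma~\ref{lem:zigzag}(b) for the paired ones.
\begin{itemize}
\item If $p<j\le d-p$, then $|x_j-y_j|<j\le d-p<n$.
\item If $p/2<i\le p$, then $\sigma=5$, $\lambda=\frac43$ and $N_{i'-1}\le d$. Hence $|x_i-y_i|<5p+3\le n$ and $|x_{i'}-y_{i'}|<\frac34d+3\le n$.
\item If $1\le i\le p/2$, then $d\ge12$, $\sigma=7$, $\lambda=\frac75$ and $N_{i'-1}\le\frac76d$. Hence $|x_i-y_i|<\frac7{12}d+4\le n$ and $|x_{i'}-y_{i'}|<\frac57\cdot\frac76d+3=n$.
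\end{itemize}
Scaling by $1/n$ gives diameter at most $1$ and tolerance $\frac1{2n}=\frac3{5d+18}$.
\end{proof}

\section{Optimality of the Degree Parameter ($k$)}\label{sec:degree}

Both proofs in this section use the same count. The interval $[u,u+\delta]$ meets
\begin{equation}\label{eq:count}
1+\bigl|(s+\Z)\cap(u,u+\delta]\bigr|
\end{equation}
of the intervals $[s+i,s+i+1)$, $i\in\Z$. If $u$ is uniform in $[0,1)$, the mean of \eqref{eq:count} is $1+\delta$.

\subsection{Lattice Partitions}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}, optimality]
We show by induction on $d$ that some $\delta$-window meets at least $K_d$ members. The case $d=0$ is trivial. By Haj\'os's theorem we may assume that the lattice contains $e_d$. The members are then stacked in columns parallel to $e_d$, and the bases of the columns form a lattice unit hypercube partition of $\R^{d-1}$. By induction, some window $W'\subset\R^{d-1}$ meets $m\ge K_{d-1}$ bases. For $u$ uniform in $[0,1)$, the window $W'\times[u,u+\delta]$ meets $(1+\delta)m$ members on average. Some such window therefore meets at least $\lceil(1+\delta)m\rceil\ge K_d$ members.
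\end{proof}

\subsection{Arbitrary Hypercube Partitions}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Translate the partition so that its corner set $T$ contains $0$. Put $\alpha=1-\beta/\delta$. Let $u$ equal $1-\delta$ with probability $\alpha$, and otherwise be uniform in $[0,1)$. Define
\[
h(s)=\Pr\bigl[\,[u,u+\delta]\cap[s,s+1)\ne\emptyset\,\bigr].
\]
For independent copies $u_1,\dots,u_d$ of $u$, the window $\prod_j[u_j,u_j+\delta]$ meets $\sum_{v\in T}\prod_jh(v_j)$ members on average. This sum is therefore at most $k$.

At the integers, $h(0)=1$ and $h(1)=\alpha+(1-\alpha)\delta=\alpha+\beta$, and $h$ vanishes at all the others. By \eqref{eq:count}, for every real $s$,
\[
S(s):=\sum_{i\in\Z}h(s+i)\ \ge\ 1+(1-\alpha)\delta\ =\ 1+\beta .
\]
Define $g(0)=1$, $g(1)=\beta$, and $g=0$ at the other integers. For $s\notin\Z$, put $g(s)=(1+\beta)h(s)/S(s)$. Then $g\le h$, and $\sum_ig(s+i)=1+\beta$ for every $s$. At every nonzero integer we have $h=\theta g$, where
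\[
\theta=\frac{\alpha+\beta}\beta=1+\frac1\beta-\frac1\delta .
\]
By Corollary~\ref{cor:keller}(a), each $v\in T\setminus\{0\}$ has a coordinate that is a nonzero integer. For such $v$ it follows that $\prod_jh(v_j)\ge\theta\prod_jg(v_j)$. The corner $v=0$ contributes $1$ for both $h$ and $g$. By Corollary~\ref{cor:keller}(b),
\[
k\ \ge\ 1+\theta\sum_{v\in T\setminus\{0\}}\prod_jg(v_j)\ =\ 1+\theta\bigl((1+\beta)^d-1\bigr).
\]
This is \eqref{eq:main}.

Now let $2/d\le\delta\le1$, so that $d\ge2$, and take $\beta=\delta-1/d$. Then $\theta=1+\frac1{d\beta\delta}\ge1+\frac1{d\delta^2}$. Since $(1+\beta)^d\ge1+d\beta\ge2$,
\[
(1+\beta)^d-1\ \ge\ \tfrac12(1+\beta)^d\ \ge\ \tfrac12(1+\delta)^d\bigl(1-\tfrac1d\bigr)^d\ \ge\ \tfrac18(1+\delta)^d .
\]
This proves \eqref{eq:clean}.
\end{proof}

\section{Upper Bounds on the Tolerance Parameter ($\eps$)}\label{sec:tolerance}

\begin{proof}[Proof of Theorem~\ref{thm:tolerance}]
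By \eqref{eq:volume} and $k\le2^d$, only $\delta\le1$ can occur. Write $\ell=d\ln(1+\delta)$, so that $\ell\le d\delta\le\ell/\ln2$.

For the lower bound, Theorem~\ref{thm:lattice} attains $\delta=1/d$ with degree $d+1\le k$, and this value has $\ell\ge\ln2$. That suffices when $\kappa<2$. When $\kappa\ge2$, choose $\delta$ with $\ell=\kappa$. Then $\delta\le1$ and $d\delta\ge2$, so \eqref{eq:K} gives
\[
K(d,\delta/2)\le\frac{2(1+\delta)^d}{\delta}=\frac{2k}{d\delta}\le k .
\]
Thus $\ell=\kappa$ is attained.

For the upper bound, consider any $(k,\delta/2)$-secluded unit hypercube partition. If $d\delta<2$, then $\ell<2$ and we are done. Otherwise \eqref{eq:clean} gives $k/d\ge e^\ell/(8(d\delta)^2)$, and hence
\[
\ell\le\kappa+\ln8+2\ln(\ell/\ln2)\le\kappa+2\ln\ell+3 .
\]
Since $2\ln\ell\le\ell/2+1$, this implies $\ell\le2\kappa+8$. Substituting this bound into the logarithm gives the stated inequality.

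Both bounds on $\ell$ are $\Theta(\kappa+\ln2)$, and both are $(1+o(1))\kappa$ as $\kappa\to\infty$. The two consequences follow because $\delta=e^{\ell/d}-1$, and both $\ell/d$ and $\kappa/d$ lie in $(0,\ln2]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thesis}]
Suppose that $\delta>1/d$, and translate so that $X=[0,1)^d$ is a member. Put $\eta=\min\{\delta,\frac12\}$. For $I\subseteq[d]$, let $x_I$ have coordinate $1$ on $I$ and $1-\eta$ elsewhere. Let $Y_j$ be the member containing $x_{\{j\}}$. By the line property, the corner of $Y_j$ has $j$th coordinate $1$. So $X,Y_1,\dots,Y_d$ are distinct, and they are the only members meeting $[1-\eta,1]^d$. Hence, for every nonempty $I$, there is $j\in I$ with $x_I\in Y_j$.

Start from $I=[d]$ and delete such an index repeatedly, until one index $l$ remains. For each $j\ne l$, the member $Y_j$ contains both $x_{\{j\}}$ and some $x_I$ with $l\in I$. So the $l$th coordinate $c_j$ of its corner lies in $(0,1)$.

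Consider the $d$ lines parallel to $e_l$ through $x_\emptyset$ and through the points $x_{\{j\}}$, $j\ne l$. The line through $x_{\{j\}}$ meets members with $l$th sides $[c_j-1,c_j)$ and $[c_j,c_j+1)$. Each of these two contains a point of the line with $l$th coordinate in $[0,1)$. By the line property, both therefore have $j$th corner coordinate $1$, so they meet none of the other lines.

Two of the $d+1$ numbers $0$, $1$ and $c_j$ $(j\ne l)$ differ by at most $1/d$, so both lie in some interval $(u,u+\delta]$. Take the box with $l$th side $[u,u+\delta]$ and all other sides $[1-\eta,1]$. It meets one member on each of the $d$ lines, and one more for each of the two numbers. These $d+2$ members are distinct and the box lies in a $\delta$-window, a contradiction.
\end{proof}

\section{Application to Deterministic Rounding}\label{sec:app}

For both constructions, the recursion \eqref{eq:z} identifies the member containing a given point with $O(d)$ arithmetic and floor operations.

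\begin{corollary}
Suppose that a randomized algorithm, on input $x$, returns a point within distance $\nu$ of $f(x)\in\R^d$ with probability at least $1-\gamma$. Let $d+1\le k\le2^d$. A deterministic post-processing step with $O(d)$ operations makes the output lie, with probability at least $1-\gamma$, in a set of at most $k$ points that depends only on $x$. Each of these points is within $O(\nu d/\ln(2k/d))$ of $f(x)$.
\end{corollary}

\begin{proof}
Take the lattice partition used for the lower bound in Theorem~\ref{thm:tolerance}, with tolerance $\eps=\Omega(\ln(2k/d)/d)$ and $\eps\le\frac12$. Scale it by $\nu/\eps$, and output the center of the member containing the estimate. The ball of radius $\nu$ about $f(x)$ meets at most $k$ members. Their centers are within $\nu+\frac\nu{2\eps}\le\nu/\eps$ of $f(x)$.
\end{proof}

It is shown in \cite{Near} that, for $\gamma\le\frac12$, any deterministic black-box post-processing of this kind has error at least $\nu d/(4\ln(2k))$. So the corollary is optimal up to a constant factor when $k\ge d^{1+c}$ for a fixed $c>0$.

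\section{Conclusions and Future Work}\label{sec:future}

For unit hypercube partitions, the optimal tolerance is now known up to a constant factor at every degree from $d+1$ to $2^d$. The optimal degree is known exactly for lattices. Without the lattice assumption, \eqref{eq:K} and \eqref{eq:clean} differ by a factor of at most $16d\delta=O(\log k)$, and we do not know which is closer to the truth.

For arbitrary members of diameter at most $1$, Theorem~\ref{thm:zigzag} and \eqref{eq:volume} place the best tolerance at degree $d+1$ between
\[
\frac3{5d+18}\qquad\text{and}\qquad\frac{(d+1)^{1/d}-1}2=(1+o(1))\frac{\ln d}{2d}.
\]
We have not closed this gap, and we do not claim that the constant $\frac35$ is optimal. The Linear Universal Tolerance Conjecture of \cite{GoR} therefore remains open. Theorem~\ref{thm:zigzag} shows that, if it is true, its constant differs from the one for hypercubes.

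\end{document}
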